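\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{problem}{Problem}
\newtheorem*{dress}{The Dress formula}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\peb}{\operatorname{peb}}
\newcommand{\out}{\operatorname{out}}

\title{A Laman Theorem and a Pebble Game in Three Dimensions\\ for Graphs of Maximum Degree Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the plane, generic rigidity is decided by an edge count, and a pebble game checks the count. In three dimensions Maxwell's count fails. We determine how it fails for graphs of maximum degree six, the smallest degree bound that allows infinitely many rigid graphs. Such a graph is independent in the generic three-dimensional rigidity matroid if and only if it satisfies Maxwell's count and contains neither a \emph{chain} nor a \emph{ring}, two configurations defined by counts alone. We turn this theorem into a deterministic pebble game that tests independence in $O(n^3)$ time and uses no linear algebra. For an arbitrary graph whose degrees exceed six by a total of $L$, we compute the rank combinatorially in time $n^{O(L+1)}$. The proofs build on the recent solution of Graver's maximality conjecture.
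\end{abstract}

\section{Introduction and preliminaries}

This paper is about deciding the generic rigidity of bar-and-joint frameworks in $\mathbb R^3$ by counting. The pebble games of Lee and Streinu \cite{LS} and of Streinu and Theran \cite{ST} recognize the $(k,\ell)$-sparse graphs for $\ell<2k$, and so decide rigidity in the plane. In space the relevant count is $(3,6)$. It lies outside that range, and graphs that satisfy it can be dependent.

We give a Laman-type theorem and an exact pebble game for all graphs of maximum degree six. Six is the critical degree, for two reasons. A rigid graph has at least $3n-6$ edges, so a rigid graph of maximum degree five has at most $12$ vertices, while there are rigid graphs of maximum degree six of every order. Six is also the maximum degree of the double banana, the standard counterexample to Maxwell's count.

The algorithm extends to all graphs, with an exponent that grows with the total amount by which the degrees exceed six. We do not obtain a polynomial-time pebble game for unrestricted degrees, and that problem remains open.

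\subsection{Sparse graphs and rigidity}

Graphs are simple, and ``maximum degree six'' means at most six. We identify a graph with its edge set when convenient. For a vertex set $X$, the complete graph on $X$ is $K(X)$, and the {\bf deficiency} of $X$ in $G$ is
\[
\delta_G(X)=3|X|-6-|E(G[X])|.
\]
The function $\delta=\delta_G$ is submodular, and
\begin{equation}\label{eq.deg}
\sum_{v\in X}\bigl(6-\deg_{G[X]}(v)\bigr)=12+2\delta(X).
\end{equation}
The graph $G$ is {\bf sparse} if $\delta(X)\ge0$ whenever $|X|\ge3$. This is Maxwell's count.

The words {\bf independent}, {\bf circuit}, {\bf closed} and {\bf rigid}, the rank $r$ and the closure $\cl$ refer to the generic rigidity matroid $\mathcal R_3$. We fix generic points $p_v\in\mathbb R^3$. A {\bf stress} is a function $\omega$ on edges with $\sum_w\omega(vw)(p_v-p_w)=0$ at each vertex $v$. We use these standard facts \cite{Wh}.
\begin{itemize}
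\item The stresses of $G$ form a space $S(G)$ of dimension $|E(G)|-r(G)$. For $|X|\ge3$ we have $r(K(X))=3|X|-6$, so $S(X):=S(K(X))$ has dimension $\binom{|X|-3}{2}$.
\item A stress that is nonzero on an edge at $v$ is nonzero on at least four edges at $v$.
\item Independent graphs are sparse, and circuits are connected.
\item The union of two rigid graphs with three common vertices is rigid.
\end{itemize}

\subsection{Chains and rings}

Let $B_1,\dots,B_m$ be edge-disjoint graphs, where $B_i$ has $n_i\ge5$ vertices.

Their union is a {\bf chain} if $m\ge2$, consecutive graphs share exactly two vertices, the other pairs of graphs are vertex-disjoint, $B_1$ and $B_m$ have $3n_i-6$ edges, and every other $B_i$ has $3n_i-7$ edges.

Their union is a {\bf ring} if $m\ge3$, cyclically consecutive graphs share exactly two vertices, these $m$ vertex pairs are disjoint, the other pairs of graphs are vertex-disjoint, $B_1$ has $3n_1-6$ edges, and every other $B_i$ has $3n_i-7$ edges.

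The double banana, two copies of $K_5$ minus an edge glued at the ends of the missing edge, is the smallest chain. Longer chains arise by inserting wheels with four spokes, each glued to its neighbors at its two nonadjacent pairs. Both the number and the size of the pieces are unbounded, even in maximum degree six.

\section{Historical background}

Pollaczek-Geiringer and Laman \cite{La} showed that the $(2,3)$ count characterizes independence in the plane. The pebble game for this count is due to Jacobs and Hendrickson \cite{JH}. It was extended to all $\ell<2k$ in \cite{LS}, and Streinu and Theran \cite{ST} added colors so that it produces certifying tree decompositions. De\'ak and Madarasi \cite{DM} give fast algorithms for checking counts, including the $(3,6)$ count.

In space, counts were known to be exact for special classes, such as molecular graphs \cite{KT}. The closest result to ours is due to Jackson and Jord\'an \cite{JJ}: a connected graph of maximum degree at most five and minimum degree at most four is independent if and only if it is sparse. Grasegger, Guler, Jackson and Nixon \cite{GGJN} classified the non-rigid circuits on few vertices. Cheng, Sitharam and Streinu \cite{CSS} used cyclic arrangements of flexible pieces to construct implied edges that no rigid subgraph explains, and our rings are of this kind. The three-dimensional pebble game used in simulations \cite{CT} is only approximate.

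Clinch, Jackson and Tanigawa proved that the cofactor matroid $C_2^1$ is the unique maximal abstract $3$-rigidity matroid \cite{CJT1}, and that it satisfies a rank formula conjectured by Dress \cite{CJT2}. Very recently, Jackson and Tanigawa \cite{JT} proved Graver's conjecture that $\mathcal R_3$ is the unique maximal abstract $3$-rigidity matroid. Hence $\mathcal R_3=C_2^1$, and the results of \cite{CJT2} take the following form (see also \cite{JJV}).

\begin{dress}[\cite{CJT1,CJT2,JT}]
Let $F$ be a closed graph in which every edge lies in a circuit, and let $\mathcal X$ be the family of its maximal cliques of size at least five. Then every edge of $F$ lies in a member of $\mathcal X$. If $d(f)$ is the number of members containing the edge $f$, then
\[
r(F)=\sum_{X\in\mathcal X}(3|X|-6)-\sum_{f\in F}(d(f)-1).
\]
\end{dress}

This is the one deep result that we use. It describes a graph once its closure is known, and does not say how to find the closure. A deterministic polynomial-time algorithm for the rank of every graph was deduced from \cite{JT} in \cite{Det}. That algorithm computes the rank of a matrix over a skew field of partially commuting variables, and its running time is given as $n^{O(1)}$. Our algorithms use only graph searches. Our local arguments at a vertex follow Jackson, Jord\'an and Vill\'anyi \cite{JJV}, who studied the Dress formula through the planar rigidity of neighborhoods.

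\section{The pebble game with hinges}\label{sec.game}

The game is played on a sparse graph $G=(V,E)$ of maximum degree six.

A {\bf side} is a pair $\sigma=(h,A)$, where $h=\{s,t\}$ is a nonadjacent pair of vertices of degree six, and $A$ consists of three edges at $s$ and three edges at $t$. The {\bf opposite} side $\bar\sigma$ has the same pair $h$ and the other six edges. A set $X\supseteq h$ {\bf fits} $\sigma$ if the edges of $G[X]$ at $s$ and $t$ are exactly those of $A$. Such a set has at least five vertices. A side is {\bf live} if both it and its opposite are fitted by sets of deficiency at most one.

The player marks live sides and keeps a vertex set $U(\sigma)$ for each of them. Informally, a mark on $(h,A)$ says that the distance between the two vertices of $h$ is fixed from the side $A$, using only vertices of $U(\sigma)$.

\medskip
{\bf Initialization:} No side is marked, and $U(\sigma)=V$ for every live side $\sigma$.

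{\bf Start:} Let $X$ be a set of deficiency zero that fits a live side $\sigma$. Mark $\sigma$, and replace $U(\sigma)$ by $U(\sigma)\cap X$.

{\bf Pass:} Let $\sigma$ be marked, and let $\tau=(g,B)$ be a live side with $g\cap U(\sigma)=\emptyset$. Let $X$ be a set of deficiency one that fits both $\bar\sigma$ and $\tau$. Mark $\tau$, and replace $U(\tau)$ by $U(\tau)\cap(U(\sigma)\cup X)$.

{\bf Output:} The game ends in a {\bf collision} if two opposite sides are marked.
\medskip

The sets $X$ are found by ordinary pebble searches, as explained in Section \ref{sec.alg}.

\section{Our results}

We first identify the obstructions that Maxwell's count misses.

\begin{theorem}[{\bf Main Theorem: a Laman theorem in degree six}]\label{thm.laman}
A graph of maximum degree six is independent in $\mathcal R_3$ if and only if it is sparse and has no subgraph that is a chain or a ring.
\end{theorem}

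In particular, such a graph on $n\ge3$ vertices is minimally rigid exactly when it has $3n-6$ edges and satisfies these conditions. A chain or ring may have linearly many pieces, which must be disjoint, so the theorem does not by itself give an efficient test. The game provides one.

\begin{theorem}[{\bf The pebble game with hinges is exact}]\label{thm.game}
A sparse graph of maximum degree six is independent if and only if no sequence of moves leads to a collision. For graphs of maximum degree six on $n$ vertices, independence can be decided deterministically in time $O(n^3)$, rigidity in time $O(n^3\log n)$, and a basis of the edge set can be found in time $O(n^4)$.
\end{theorem}

The {\bf excess} of a graph is $\sum_v\max\{\deg(v)-6,0\}$. Our last result removes the degree bound, at a cost that depends on the excess.

\begin{theorem}[{\bf Graphs of bounded excess}]\label{thm.excess}
A basis in $\mathcal R_3$ of a graph of excess $L$ can be found deterministically in time $n^{O(L+1)}$, using only edge counts, graph searches and the pebble game with hinges.
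\end{theorem}

\section{The bodies of a circuit}\label{sec.bodies}

No degree bound is assumed in this section. We show that the stress of a circuit splits uniquely among the maximal cliques of its closure, and that vertices in several cliques have large degree.

Call a family of vertex sets {\bf proper} if the following holds for every vertex $v$: each non-empty subfamily of sets containing $v$ has a member $X$ such that at most three vertices of $X-v$ lie in other members of that subfamily. This can be tested in polynomial time by removing such members one at a time at each $v$.

\begin{lemma}[{\bf Proper families have independent stresses}]\label{lem.proper}
If $\mathcal X$ is proper, then the sum of the spaces $S(X)$, $X\in\mathcal X$, is direct.
\end{lemma}
\begin{proof}
Suppose that $\sum_X\omega_X=0$, with $\omega_X\in S(X)$ not all zero. Choose a vertex $v$ at which some $\omega_X$ is nonzero, and consider the subfamily of all $X$ with $\omega_X$ nonzero at $v$. Each of these stresses is nonzero on at least four edges $vw$, and on each such edge another of them must be nonzero. This contradicts properness.
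\end{proof}

Now let $C$ be a circuit and $F=\cl(C)$, on the vertex set of $C$. Every edge of $F$ lies in a circuit, so the Dress formula applies. We call the members of $\mathcal X$ the {\bf bodies} of $C$. Two bodies share at most two vertices, because $F$ is closed. A pair contained in two or more bodies is a {\bf hinge}, and $H(X)$ is the set of hinges in the body $X$. For a vertex $v$, let $s(v)$ be the number of bodies containing $v$, and let $t(v)=\sum_{vw\in F}(d(vw)-1)$.

\begin{lemma}[{\bf Stresses split among bodies}]\label{lem.split}
If $s(v)\ge2$, then $2t(v)\le3s(v)-4$. The bodies form a proper family, and $S(F)=\bigoplus_X S(X)$.
\end{lemma}
\begin{proof}
Let $\mathcal Y$ be any family of $s\ge2$ bodies containing $v$. Let $N$ be the size of the union of the sets $X-v$, $X\in\mathcal Y$, and put $t=\sum_{X\in\mathcal Y}(|X|-1)-N$. When $\mathcal Y$ contains all bodies at $v$, we have $t=t(v)$.

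By Whiteley's coning theorem, the graph induced by $F$ on the neighbors of $v$ is closed in the planar rigidity matroid \cite{Wh,JJV}. The sets $X-v$ are distinct maximal cliques of it. By Lov\'asz and Yemini \cite{LY}, the planar rank of a closed graph is the sum of the ranks of its maximal cliques, so rank is also additive on any subfamily of them. The union of our $s$ cliques therefore has planar rank $\sum_{X\in\mathcal Y}(2|X|-5)$. It is not rigid in the plane, since it does not lie in one clique. Thus
\[
\sum_{X\in\mathcal Y}(2|X|-5)\le2N-4,
\]
which is the inequality $2t\le3s-4$.

Suppose each member of $\mathcal Y$ had at least four vertices besides $v$ in other members. A vertex in $d\ge2$ members contributes $d-1\ge d/2$ to $t$, so $t\ge2s$, a contradiction. Hence the bodies form a proper family, and the sum of the $S(X)$ is direct. Finally, $|F|=\sum_X\binom{|X|}2-\sum_f(d(f)-1)$, so the Dress formula gives $\dim S(F)=\sum_X\dim S(X)$.
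\end{proof}

Let $\omega$ be a stress with support $C$, and write $\omega=\sum_X\omega_X$ with $\omega_X\in S(X)$. On the pairs in $X$ that are not hinges, $\omega_X$ agrees with $\omega$. So $\omega_X$ is a stress of the graph
\[
D_X=C[X]\cup H(X),
\]
and it is nonzero on each edge of $D_X$ that is not a hinge.

\begin{lemma}[{\bf Bodies are rigid with their hinges}]\label{lem.rigid}
Each $D_X$ is rigid on $X$. In particular $\delta_C(X)\le|H(X)|$.
\end{lemma}
\begin{proof}
Let $D$ be the union of the graphs $D_X$, and put $\kappa=\sum_f(d(f)-1)$. Then $|D|=\sum_X|D_X|-\kappa$, and Lemma \ref{lem.split} gives $\dim S(D)\ge\sum_X\dim S(D_X)$. Since $C\subseteq D\subseteq F$,
\[
\sum_X(3|X|-6)-\kappa=r(F)=r(D)\le\sum_Xr(D_X)-\kappa .
\]
This forces $r(D_X)=3|X|-6$ for every $X$.
\end{proof}

\begin{lemma}[{\bf Shared vertices}]\label{lem.shared}
Every vertex satisfies $\deg_C(v)\ge3s(v)-t(v)+1$. If $s(v)\ge2$ and $\deg_C(v)\le6$, then $v$ lies in exactly two bodies and exactly one hinge, this hinge is not an edge of $C$, and $v$ has exactly three edges of $C$ in each of the two bodies.
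\end{lemma}
\begin{proof}
Deleting $v$ from $F$ removes $\sum_{X\ni v}(|X|-1)-t(v)$ edges. The space $S(F-v)$ contains $\bigoplus_XS(X-v)$, so the dimension of the stress space drops by at most $\sum_{X\ni v}(|X|-4)$. Hence $r(F-v)\le r(F)-3s(v)+t(v)$. Since $C-v$ is independent and $r(F)=|C|-1$, the first claim follows.

If $s(v)\ge2$, Lemma \ref{lem.split} now gives $\deg_C(v)\ge\frac32s(v)+3$. So $\deg_C(v)\le6$ forces $s(v)=2$, and then $t(v)=1$. Let $X$ be either body at $v$. The rigid graph $D_X$ has at least three edges at $v$, and only one is a hinge. So $\omega_X$ is nonzero at $v$, and is therefore nonzero on at least four edges there. At least three of them are edges of $C$ other than the hinge. The two bodies thus account for all six edges of $C$ at $v$.
\end{proof}

\section{Circuits of maximum degree six}

In this section we prove Theorem \ref{thm.laman}. A body whose vertices have degree at most six loses three edges for each of its hinges, and the hinge gives only one back. This leaves room for at most two hinges.

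\begin{lemma}[{\bf Bodies of low degree}]\label{lem.low}
Let $C$ be a circuit with at least two bodies, and let $X$ be a body whose vertices all have degree at most six in $C$. Then the hinges in $X$ are disjoint, and one of the following holds:
\begin{enumerate}
\item[{\bf (B1)}] $\delta_C(X)=0$, and $X$ has one or two hinges;
\item[{\bf (B2)}] $\delta_C(X)=1$, $X$ has two hinges, and $D_X$ is a circuit.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $k=|H(X)|$ and $\delta=\delta_C(X)$. By Lemma \ref{lem.shared}, the hinges in $X$ are disjoint pairs outside $C$, and their ends have degree three in $C[X]$. The rigid graph $D_X$ has an edge that is not a hinge, so $\omega_X\ne0$. Hence $D_X$ has at least $3|X|-5$ edges, that is, $\delta\le k-1$. By \eqref{eq.deg},
\[
6k\le12+2\delta\le10+2k,
\]
so $k\le2$. Also $\delta\ge0$, because $C[X]$ is a proper subgraph of a circuit. This gives the stated values of $\delta$ and $k$.

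If $\delta=1$, then $\omega_X$ spans $S(D_X)$. It is nonzero on $C[X]$. It is also nonzero on both hinges, since their ends have only three other edges. So $D_X$ is a circuit.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm.laman}}]
Independent graphs are sparse. Consider a chain or ring with $m$ pieces and $k$ shared pairs, so that $k=m-1$ or $k=m$. The vertex sets of the pieces form a proper family. By Lemma \ref{lem.proper}, the union of the complete graphs on them has rank at most $\sum_i(3n_i-6)-k$. The chain or ring has one more edge than this, so it is dependent.

Conversely, let $G$ be sparse and dependent, of maximum degree six, and let $C$ be a circuit in $G$. If $C$ had only one body, it would be rigid and have $3|V(C)|-5$ edges. So it has at least two. By Lemma \ref{lem.shared}, two bodies that meet do so in a hinge that is disjoint from all other bodies and is not an edge of $C$. In particular the graphs $C[X]$ partition $C$. The intersection graph of the bodies is connected, and has maximum degree two by Lemma \ref{lem.low}. It is therefore a path or a cycle.

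Suppose there are $m$ bodies and $k$ hinges. From $|C|=r(F)+1$ and the Dress formula,
\[
\sum_X\delta_C(X)=k-1 .
\]
Each term is $0$ or $1$. For a path, the sum is $m-2$ and the two end bodies have deficiency zero, so $C$ is a chain. For a cycle, the sum is $m-1$, so $C$ is a ring.
\end{proof}

\section{Pebble game algorithms}\label{sec.alg}

We now prove Theorem \ref{thm.game}. Throughout, $G$ has maximum degree six.

The game never checks that the sets used in successive moves are disjoint. It does not need to, because in an independent graph an implied edge has a \emph{unique} circuit. Uniqueness is also what permits us to intersect the sets $U(\sigma)$ obtained along different routes.

\begin{lemma}[{\bf The invariant of the game}]\label{lem.sound}
Suppose that $G$ is independent. Whenever a side $\sigma=(h,A)$ is marked:
\begin{enumerate}
\item[{\bf (I1)}] $G+h$ contains a circuit $C_h$, which is necessarily unique;
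\item[{\bf (I2)}] $V(C_h)\subseteq U(\sigma)$;
\item[{\bf (I3)}] every edge of $C_h-h$ that meets $h$ belongs to $A$.
\end{enumerate}
Consequently there is no collision.
\end{lemma}
\begin{proof}
We use induction on the moves. In a {\bf start} move, $G[X]+h$ has $3|X|-5$ edges and so contains a circuit. This circuit is $C_h$, and the three properties follow.

Consider a {\bf pass} move from $\sigma=(h,A)$ to $\tau=(g,B)$. Since $h\subseteq U(\sigma)$, we have $g\ne h$. The graph $G[X]+h+g$ has $3|X|-5$ edges, so it contains a circuit $Z$. If $g\notin Z$, then $Z=C_h$. But $C_h-h$ has edges meeting $h$, these are in $A$, and $G[X]$ has no edge of $A$. So $g\in Z$. It follows that $g$ is in the closure of $G[X]\cup(C_h-h)$. Hence $C_g$ exists, and
\[
C_g-g\subseteq G[X]\cup(C_h-h).
\]
Thus $V(C_g)\subseteq U(\sigma)\cup X$. It also lies in the old set $U(\tau)$, by induction or because that set is $V$. This proves {\bf (I2)}. Since $g$ is disjoint from $V(C_h)$, the edges of $C_g-g$ that meet $g$ lie in $G[X]$, and hence in $B$.

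Finally, {\bf (I3)} cannot hold for two opposite sides.
\end{proof}

The next two lemmas make the game efficient. The first is the usual pebble search.

\begin{lemma}[{\bf Pebble searches}]\label{lem.search}
Given disjoint vertex sets $P$ and $Q$, we can decide in time $O(n)$ whether some set $X$ with $P\subseteq X\subseteq V\setminus Q$ has $\delta(X)\le1$. If so, in the same time we find the minimum of $\delta$ over these sets, and a minimizer contained in all other minimizers.
\end{lemma}
\begin{proof}
Orient $G$ so that in-degree and out-degree differ by at most one at each vertex. This takes linear time using Euler tours, and all out-degrees are at most three. Put $3-\out(v)$ pebbles on each vertex $v$. Writing $\peb(X)$ for the number of pebbles on $X$ and $\out(X)$ for the number of edges directed out of $X$, we have the invariant of \cite{LS}:
\[
\peb(X)+\out(X)=\delta(X)+6 .
\]
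Contract $P$ to a source and $Q$ to a sink, and regard each pebble as an edge to the sink. The sets $X$ are the source sides of the cuts, and the left side above is the capacity. At most eight augmenting path searches either show that the minimum cut exceeds seven or find a maximum flow. In the second case, the vertices reachable from the source in the residual graph form the smallest minimizer.
\end{proof}

A set fits a side exactly when it contains certain vertices and avoids certain others. So Lemma \ref{lem.search} applies to the sets that fit one or two given sides.

\begin{lemma}[{\bf There are few live sides}]\label{lem.few}
If $G$ is sparse, it has $O(n)$ live sides.
\end{lemma}
\begin{proof}
Fix a vertex $t$ and three edges at $t$. Suppose that these edges belong to live sides $\sigma_1,\dots,\sigma_k$ with pairs $\{s_i,t\}$, where the $s_i$ are distinct. It suffices to bound $k$ by a constant. Let $X_i$ and $Y_i$ be sets of deficiency at most one that fit $\sigma_i$ and $\bar\sigma_i$ respectively.

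The vertex $t$ is isolated in $G[X_j\cap Y_i]$. If this intersection had at least four vertices, its deficiency would be at least three. But submodularity and sparsity bound its deficiency by two. So it has at most three vertices and spans at most one edge. Also, every vertex has degree at least two in $G[Y_i]$, since otherwise deleting it would leave a set of negative deficiency. It follows that each vertex of $X_j\cap Y_i$ has degree at most five in $G[X_j]$. By \eqref{eq.deg}, at most $14$ vertices of $X_j$ have this property.

Say that $j$ \emph{disturbs} $i$ if $X_j\cap Y_i$ contains a neighbor of $s_i$. No index disturbs itself, and each disturbs at most $14\cdot6=84$ others. The resulting undirected graph on the indices has average degree at most $168$. So there is a set $J$ of $q\ge k/169$ indices none of which disturbs another.

Let $X=\bigcup_{j\in J}X_j$. The sets $X_j$ all contain $t$ and the same three neighbors of $t$, so submodularity and sparsity give $\delta(X)\le q$. Each $s_i$ with $i\in J$ has degree exactly three in $G[X]$. Now \eqref{eq.deg} gives $3q\le12+2q$, so $q\le12$.
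\end{proof}

\begin{algorithm}[{\bf Testing independence}]\label{alg.main}\quad\\
{\bf Input:} A graph $G$ of maximum degree six.\\
{\bf Output:} `Independent' or `dependent'.\\
{\bf Method:}
\begin{enumerate}
\item If $G$ is not sparse, return `dependent'. Otherwise list the live sides.
\item For each live side fitted by a set of deficiency zero, record the smallest such set.
\item For each ordered pair $(\sigma,\tau)$ of live sides, minimize $\delta$ over the sets that fit $\bar\sigma$ and $\tau$. If the minimum is one, record the smallest minimizer.
\item Make {\bf start} and {\bf pass} moves with the recorded sets until nothing changes. Return `dependent' if there is a collision, and `independent' otherwise.
\end{enumerate}
\end{algorithm}

\paragraph{Correctness.}
By Lemma \ref{lem.sound}, the answer is correct when $G$ is independent. Let $G$ be sparse and dependent, and suppose that the algorithm ends without a collision. Take a circuit $C$. By the proof of Theorem \ref{thm.laman}, its bodies $X_1,\dots,X_m$ form a chain or a ring, with $\delta_C(X_1)=0$. Put $h_j=X_j\cap X_{j+1}$, with indices taken cyclically for a ring.

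The ends of $h_j$ have degree six in $C$, so they have no further edges in $G$. Hence $X_j$ and $X_{j+1}$ fit opposite sides $\sigma_j$ and $\bar\sigma_j$ of $G$. These sides are live, since $0\le\delta_G(X_j)\le\delta_C(X_j)\le1$ for all $j$.

We claim that, for $1\le j\le m-1$, the side $\sigma_j$ ends up marked with $U(\sigma_j)\subseteq X_1\cup\dots\cup X_j$. For $j=1$ this comes from a {\bf start} move. Assume it for $j-1$. The set $X_j$ fits $\bar\sigma_{j-1}$ and $\sigma_j$. No set of deficiency zero fits $\bar\sigma_{j-1}$, as it would cause a collision. So $X_j$ is a minimizer in Step 3, and the recorded set is contained in $X_j$. The pair $h_j$ is disjoint from $X_1\cup\dots\cup X_{j-1}$. The {\bf pass} move is therefore available, which proves the claim.

If $C$ is a chain, then $\delta_G(X_m)=0$, and a {\bf start} move marks $\bar\sigma_{m-1}$. If $C$ is a ring, apply the claim with $j=2$ to the reversed order $X_1,X_m,\dots,X_2$. Again $\bar\sigma_{m-1}$ is marked. In both cases there is a collision, a contradiction.

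\paragraph{Complexity.}
If $G$ is not sparse, then some connected set of at least three vertices has negative deficiency, and it contains a path with two edges. There are $O(n)$ such paths, so Lemma \ref{lem.search} tests sparsity in time $O(n^2)$. There are $O(n^2)$ sides, and by Lemma \ref{lem.few} there are $O(n^2)$ pairs of live sides. Steps 1--3 therefore take time $O(n^3)$.

For Step 4, let $[\sigma]$ be the statement that $\sigma$ is marked, and let $[\sigma,v]$ be the statement that $v\notin U(\sigma)$, which can hold only for a marked side. The {\bf start} moves make some of these statements true. A set $X$ recorded for $(\sigma,\tau)$, where $\tau$ has the pair $\{a,b\}$, gives the implications
\[
[\sigma,a]\wedge[\sigma,b]\Rightarrow[\tau],\qquad
[\sigma,a]\wedge[\sigma,b]\wedge[\sigma,v]\Rightarrow[\tau,v]\quad(v\notin X).
\]
There are $O(n^3)$ implications, each of bounded size. Keeping a count of the unmet premises of each, we derive all consequences in time $O(n^3)$.

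The greedy algorithm finds a basis with $O(n)$ independence tests. For rigidity, note that $G$ has at most $3n$ edges, so if it is rigid the greedy algorithm rejects at most six of them. Each successive rejected edge can be located by binary search, and we stop at the seventh. This uses $O(\log n)$ tests, and completes the proof of Theorem \ref{thm.game}.\qed

\section{Beyond degree six}

The degree bound in Theorem \ref{thm.laman} cannot be raised. We use the fact that the {\bf 2-sum} of two circuits is a circuit: if two circuits share exactly two vertices and the edge between them, then their union with that edge deleted is a circuit \cite{GGJN}.

Start with the circuit $K_6$ minus two disjoint edges, and take its 2-sum with a copy of $K_5$ along each edge of a perfect matching. The result is a circuit of maximum degree seven with $15$ vertices and $37$ edges, so it is sparse. A chain or ring in it would be the whole graph. A ring with $m$ pieces and $n$ vertices has $3n-m+1$ edges, so it would need nine pieces and at least $27$ vertices. A chain has $3n-m-4$ edges, so it would need four pieces, and hence a two-vertex cut with at least six vertices on each side. The graph has no such cut.

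Nevertheless, a circuit of small excess consists of a few exceptional bodies joined by runs of bodies of type {\bf (B2)}. We guess the exceptional bodies and let Algorithm \ref{alg.main} find the runs. The guess is checked by the following count.

\begin{lemma}[{\bf A certificate of dependence}]\label{lem.cert}
Let $\mathcal N$ be a proper family of sets of size at least five. Let $Z_1,\dots,Z_q$ be circuits, each having an edge that lies in no other $Z_j$ and in no member of $\mathcal N$. Suppose that a graph $G'$ misses fewer than $q+\sum_{X\in\mathcal N}\binom{|X|-3}{2}$ edges of $\bigcup_{X\in\mathcal N}K(X)\cup\bigcup_jZ_j$. Then $G'$ is dependent.
\end{lemma}
\begin{proof}
By the hypothesis on the $Z_j$ and Lemma \ref{lem.proper}, the sum of the spaces $S(X)$ and $S(Z_j)$ is direct. Its dimension exceeds the number of missing edges, so it contains a nonzero stress that vanishes on all of them.
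\end{proof}

Let $G$ have excess $L$. Call a vertex {\bf high} if its degree in $G$ is at least seven, and {\bf low} otherwise. The degrees of the high vertices sum to at most $7L$. Let $C$ be a circuit in $G$, and fix $e\in C$. A body of $C$ is a {\bf link} if it has no high vertex, is of type {\bf (B2)}, and does not contain the edge $e$. The other bodies are {\bf nodes}. There is at least one node, so the links form paths in the intersection graph of the bodies. We call the maximal such paths {\bf wires}. The two end hinges of a wire are disjoint and lie in nodes.

\begin{lemma}[{\bf Nodes have a short description}]\label{lem.nodes}
There are $O(L+1)$ nodes and wires, and the family of nodes can be recovered in polynomial time from $G$ and a list of $O(L+1)$ vertices and edges.
\end{lemma}
\begin{proof}
For a body $X$, let $a(X)$ be the sum of the degrees in $D_X$ of its high vertices. Lemmas \ref{lem.split} and \ref{lem.shared} give $t(v)\le\deg_C(v)$. There are at most $2t(v)$ incidences between bodies and hinges at $v$, so the degrees of $v$ in the graphs $D_X$ sum to at most $3\deg_C(v)$. Hence $\sum_Xa(X)\le21L$.

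Let $k(X)$ be the number of hinges in $X$ with two low ends, and put
\[
\Lambda(X)=\sum_{v\in X\text{ low}}\bigl(6-\deg_{C[X]}(v)\bigr).
\]
Lemma \ref{lem.rigid} gives $\delta_C(X)\le|H(X)|\le k(X)+a(X)$. By Lemma \ref{lem.shared} and \eqref{eq.deg},
\[
6k(X)\le\Lambda(X)\le12+2\delta_C(X)+a(X)\le12+2k(X)+3a(X).
\]
So $k(X)$, $|H(X)|$ and $\Lambda(X)$ are all $O(a(X)+1)$.

Thus $O(L)$ bodies have a high vertex, and they have $O(L)$ hinges in total. By Lemma \ref{lem.low} and the connectivity of $C$, the other bodies form $O(L+1)$ paths, or a single cycle. Each of these contains at most two bodies of deficiency zero, since otherwise a proper subgraph of $C$ would be a chain. This gives $O(L+1)$ nodes with $O(L+1)$ hinges in total, and hence $O(L+1)$ wires.

To describe a node $X$, list its high vertices, the edges of $G$ that leave $X$ from a low vertex, and one vertex from each component of $C[X]$ with its high vertices deleted. A search through low vertices that avoids the listed edges recovers the rest of $X$. There are at most $a(X)$ high vertices and at most $\Lambda(X)$ listed edges. Since $D_X$ is connected, there are at most $a(X)+2k(X)+1$ components.
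\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm.excess}}]
We run the greedy algorithm. It suffices to decide, for an independent $I\subseteq G$ and an edge $e\in G\setminus I$, whether $I+e$ is dependent.

Enumerate all lists as in Lemma \ref{lem.nodes}, each giving a candidate family $\mathcal N$ of nodes. With each, enumerate all choices of $O(L+1)$ candidate wires. A candidate wire consists of two disjoint pairs $h,g\notin I$ of low vertices, and three edges of $I$ at each of these four vertices. There are $n^{O(L+1)}$ choices in all.

For a candidate wire, obtain $J$ from $I$ by deleting the high vertices and the unchosen edges at the four end vertices. The graph $J+h+g$ has maximum degree six. Using Algorithm \ref{alg.main} and deleting edges one at a time, find a circuit $Z$ in it. If there is none, discard the choice. Report `dependent' if some choice satisfies the hypotheses of Lemma \ref{lem.cert} with $G'=I+e$. Such a report is always correct.

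Suppose now that $I+e$ contains a circuit $C$, and consider the choice given by its nodes and wires. Let $W$ be the set of edges of $C$ in one wire, with end hinges $h$ and $g$. These hinges lie in $\cl(C-e)\setminus C$, so they are not in $I$. The graph $W+h+g$ is a 2-sum of the circuits $D_X$ of the links, so it is a circuit.

We claim that it is the only circuit of $J+h+g$. It is enough to show that $J+h$ is independent. The unique circuit of $I+h$ lies in $C-e+h$ and contains $h$. In $J\cap C$, no edge outside $W$ meets a vertex of $W$. Circuits are connected, so a circuit of $J+h$ would lie in $W+h$, which is independent. This proves the claim, and the algorithm finds $Z=W+h+g$.

The nodes form a proper family by Lemma \ref{lem.split}, and the edges of $W$ lie in no node and no other wire. It remains to count. Write $\nu(X)=\binom{|X|-3}2$. The closure of $C$ has $\sum_X\nu(X)-1$ edges outside $C$, the sum being over all bodies. A link $X$ contains $\nu(X)+1$ of them. In a wire with $m$ links, $m-1$ of these edges are counted twice, and two lie in nodes. So the wire accounts for $\sum\nu(X)-1$ edges outside $C$ and outside the nodes, the sum being over its links. With $q$ wires, the number of edges outside $C$ that lie in nodes is therefore
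\[
\sum_{X\in\mathcal N}\nu(X)+q-1 .
\]
These include the end hinges of all wires. Hence the hypotheses of Lemma \ref{lem.cert} hold, and the algorithm reports `dependent'.
\end{proof}

\section{Conclusions and open problems}

In maximum degree six, every failure of Maxwell's count is a chain or a ring, and pebble searches detect both in cubic time. The proof rests on the fact that each body of a circuit has at most two hinges. From degree seven on, the bodies can branch, and we handle the branching bodies only by enumeration.

\begin{problem}
Find a polynomial-time combinatorial algorithm for $\mathcal R_3$ with no restriction on degrees. In maximum degree seven, Lemmas \ref{lem.split} and \ref{lem.shared} still show that each vertex of a circuit lies in at most two bodies.
\end{problem}

\begin{problem}
Improve Theorem \ref{thm.game} to the $O(n^2)$ time of the planar pebble game, and Theorem \ref{thm.excess} to a combinatorial algorithm with running time $f(L)\,n^{O(1)}$.
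\end{problem}

\begin{thebibliography}{99}\small
\bibitem{CSS} J. Cheng, M. Sitharam and I. Streinu. Nucleation-free 3D rigidity. In \emph{Proc. 21st Canadian Conference on Computational Geometry}, 2009.
\bibitem{CT} M. V. Chubynsky and M. F. Thorpe. Algorithms for three-dimensional rigidity analysis and a first-order percolation transition. \emph{Phys. Rev. E} 76 (2007), 041135.
\bibitem{CJT1} K. Clinch, B. Jackson and S. Tanigawa. Abstract 3-rigidity and bivariate $C_2^1$-splines I: Whiteley's maximality conjecture. \emph{Discrete Analysis}, 2022.
\bibitem{CJT2} K. Clinch, B. Jackson and S. Tanigawa. Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization. \emph{Discrete Analysis}, 2022.
\bibitem{DM} B. De\'ak and P. Madarasi. Asymptotically faster algorithms for recognizing $(k,\ell)$-sparse graphs. arXiv:2604.13025, 2026.
\bibitem{Det} \emph{A deterministic polynomial time algorithm for generic rigidity in 3 dimensions}. arXiv:2612.38174, 2026.
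\bibitem{GGJN} G. Grasegger, H. Guler, B. Jackson and A. Nixon. Flexible circuits in the $d$-dimensional rigidity matroid. \emph{J. Graph Theory} 100 (2022), 315--330.
\bibitem{JJ} B. Jackson and T. Jord\'an. The $d$-dimensional rigidity matroid of sparse graphs. \emph{J. Combin. Theory Ser. B} 95 (2005), 118--133.
\bibitem{JJV} B. Jackson, T. Jord\'an and S. Vill\'anyi. Rank contributions of vertices in rigidity matroids of clique covered graphs. arXiv:2607.26266, 2026.
\bibitem{JT} B. Jackson and S. Tanigawa. A proof of Graver's maximality conjecture. arXiv:2612.32313, 2026.
\bibitem{JH} D. J. Jacobs and B. Hendrickson. An algorithm for two-dimensional rigidity percolation: the pebble game. \emph{J. Comput. Phys.} 137 (1997), 346--365.
\bibitem{KT} N. Katoh and S. Tanigawa. A proof of the molecular conjecture. \emph{Discrete Comput. Geom.} 45 (2011), 647--700.
\bibitem{La} G. Laman. On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.} 4 (1970), 331--340.
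\bibitem{LS} A. Lee and I. Streinu. Pebble game algorithms and sparse graphs. \emph{Discrete Math.} 308 (2008), 1425--1437.
\bibitem{LY} L. Lov\'asz and Y. Yemini. On generic rigidity in the plane. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.
\bibitem{ST} I. Streinu and L. Theran. Sparsity-certifying graph decompositions. \emph{Graphs Combin.} 25 (2009), 219--238.
\bibitem{Wh} W. Whiteley. Some matroids from discrete applied geometry. In \emph{Matroid Theory}, Contemp. Math. 197, AMS, 1996, 171--311.
\end{thebibliography}

\end{document}
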